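\documentclass[12pt,a4paper,twoside]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A SHORT PROOF OF THE THEOREM ON APPROXIMATE DIFFERENTIABILITY
IN CARNOT--CARATH\'EODORY SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

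\maketitle

\noindent\textbf{Abstract:} {
  Basalaev and Vodopyanov proved that three properties of a measurable mapping
  of Carnot--Carath\'eodory spaces with $C^1$-smooth vector fields are
  equivalent: approximate differentiability almost everywhere, existence of
  approximate horizontal derivatives almost everywhere, and being Lipschitz on
  countably many sets which cover almost all of the domain. We give a short
  proof in the same generality. Its geometric tool is the convergence of
  rescaled compositions of flows to the group law of the tangent cone in the
  $C^1$ topology, which follows from one linear differential equation. No
  Rademacher type theorem and no local approximation theorem for metrics is
  used.
}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Lipschitz mappings of Euclidean spaces are differentiable almost everywhere
(Rademacher \cite{R}), and a pointwise Lipschitz condition is enough for this
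(Stepanoff \cite{S1}). For mappings that are only measurable the appropriate
notion is approximate differentiability: the quotients
$v\mapsto (f(x+rv)-f(x))/r$ are required to tend to a linear mapping in measure
(see \cite{Re}). It is characterized as follows.

\begin{theorem}[\cite{S2,W}]
A measurable mapping $f:E\subset\R^n\to\R^m$ is approximately differentiable
almost everywhere if and only if it has approximate partial derivatives almost
everywhere, and if and only if almost all of $E$ is covered by countably many
sets on which $f$ is Lipschitz.
\end{theorem}

Pansu \cite{P} defined the differential of a mapping of Carnot groups and
extended Rademacher's theorem to such mappings. For differentiability on
Carnot--Carath\'eodory spaces see \cite{MaMo,V2,KV}. The theorem above was
carried over to Carnot groups by Vodopyanov \cite{V1}, and to equiregular
Carnot--Carath\'eodory spaces with $C^1$-smooth vector fields by Basalaev and
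Vodopyanov.

\begin{theorem}[\cite{BV}]\label{Th:Intro}
Let $f:E\to\wt\M$ be a measurable mapping from a measurable subset $E$ of a
Carnot--Carath\'eodory space $\M$ to a Carnot--Carath\'eodory space $\wt\M$.
Then any one of the following conditions implies the other two:

$1)$ $f$ has an approximate differential at almost every point of $E$;

$2)$ $f$ has an approximate derivative along each basic horizontal vector field
at almost every point of $E$;

$3)$ almost all of $E$ is covered by disjoint sets $Q_1,Q_2,\ldots\subset E$
on each of which $f$ is Lipschitz.
\end{theorem}

The hard implication is $2)\Rightarrow1)$. In \cite{BV} special coordinates are
built from horizontal flows with the help of the topological degree. The mapping
is differentiated along the coordinate curves, and then in all coordinates
together. A further argument, on the sets where $f$ is Lipschitz, shows that the
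result is a homomorphism. That proof also rests on the nilpotentization theorem,
on local approximation theorems and on the differentiability of Lipschitz
curves, all taken from earlier papers. We know of no other proof in this
generality. There are more recent direct proofs for Lipschitz mappings from
Carnot groups to Euclidean spaces \cite{PS} and for Sobolev mappings of Carnot
groups \cite[Appendix~A]{KMX}, but they use regularity of $f$ that condition
$2)$ does not provide.

The purpose of this paper is to give a simpler proof. Instead of choosing
special coordinates, we use all horizontal broken lines at once.
\begin{itemize}
\item An induction on the number of links shows that $f$ is differentiable in
measure with respect to the lengths of the links (Lemma~\ref{Lem:Broken}).
\item The rescaled endpoint of a broken line converges in $C^1$ as a function of
these lengths (Lemma~\ref{Lem:Conv}). Where the limit is a submersion,
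convergence in measure therefore passes from the lengths to the endpoint.
\item The limit of the rescalings of $f$ is a homomorphism because broken lines
can be concatenated (Lemma~\ref{Lem:Hom}).
\end{itemize}
From the theory of Carnot--Carath\'eodory spaces we quote only the existence of
the tangent Carnot group, without which the theorem cannot be stated. The
Rashevsky--Chow and Ball-Box theorems and the differentiability of Lipschitz
curves are proved along the way.

Several ingredients are known. Parts (a) and (b) of Lemma~\ref{Lem:Conv} are
forms of the nilpotentization theorem \cite{G,K,Gr} and of the comparison of
integral lines in \cite{KV1}. The study of rescaled exponential coordinates
through a differential equation involving the commutator table is the method of
\cite{TW,St,MoMo}; see also \cite{MoMo} for Jacobian estimates for compositions
of horizontal flows. Lemma~\ref{Lem:Regular} is the usual argument of the orbit
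theorem \cite{Su}. The use of Luzin's and Egorov's theorems in
Lemma~\ref{Lem:Broken} follows \cite[Proposition~3.2]{P} and \cite{F,V1,BV}.
The implication $1)\Rightarrow3)$ is proved as in \cite[3.1.8]{F} and \cite{BV}.
Our contribution is the derivation of $2)\Rightarrow1)$ from $C^1$ convergence,
as outlined above.

\section{Geometry of Carnot--Carath\'eodory spaces}

The paper has four sections. The present one contains the $C^1$ convergence and
its geometric consequences. In Section~\ref{Sec:Approx} approximate
differentials and derivatives are defined and expressed through convergence in
measure. Section~\ref{Sec:Main} contains the proof of Theorem~\ref{Th:Intro}.
In the last section the theorems of Rademacher and Stepanoff type are deduced
from it.

\subsection{Carnot--Carath\'eodory spaces}

As in \cite{BV}, a {\it Carnot--Carath\'eodory space} is a connected Riemannian
$C^\infty$-manifold $\M$ of dimension $N$ with subbundles
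$H_1\subsetneq\dots\subsetneq H_M=T\M$, covered by open sets $U$ each of which
carries a $C^1$-smooth frame $X_1,\dots,X_N$ such that

$(1)$ the first $\dim H_i$ fields of the frame span $H_i$;

$(2)$ $H_{j+1}$ is spanned by $H_j$ and the commutators $[H_a,H_b]$ with
$a+b=j+1$.

Put $n=\dim H_1$ and $\sigma_k=\min\{i:X_k\in H_i\}$. The fields
$X_1,\dots,X_n$ are the {\it basic horizontal} fields. We have
$$
  [X_i,X_j]=\sum_{k:\ \sigma_k\le\sigma_i+\sigma_j}c_{ijk}X_k
$$
with continuous functions $c_{ijk}$; the remaining $c_{ijk}$ are set equal to
zero. An absolutely continuous curve is {\it horizontal} if its velocity lies in
$H_1$ almost everywhere. The distance $d_{cc}(x,y)$ is the infimum of the
lengths of horizontal curves from $x$ to $y$, and $B_{cc}(x,r)$ is the
corresponding open ball.

\subsection{The coordinates of the 1st kind and the tangent cone}

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. For $v\in\R^N$ and $r>0$
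put
$$
  X_v=\sum_i v_iX_i,\qquad \delta_rv=(r^{\sigma_i}v_i)_i,\qquad
  \|v\|=\max_i|v_i|^{1/\sigma_i},\qquad \theta_x(v)=\exp(X_v)(x).
$$
By the inverse function theorem, $(x,v)\mapsto(x,\theta_x(v))$ is a
$C^1$-diffeomorphism of a neighborhood of $U\times\{0\}$ onto a neighborhood of
the diagonal in $U\times U$. We restrict $\theta$ to this neighborhood and write
$\Bx(x,r)=\theta_x(\{\|v\|<r\})$.

For $g\in U$ the formula
$$
  [e_i,e_j]^g=\sum_{k:\ \sigma_k=\sigma_i+\sigma_j}c_{ijk}(g)\,e_k
$$
makes $\R^N$ a graded nilpotent Lie algebra \cite{KV}. By condition $(2)$ it is
generated by $V_1=\spn\{e_1,\dots,e_n\}$. The {\it tangent cone} $\G_g$ is the
Carnot group obtained by giving $\R^N$ the Campbell--Hausdorff product
$v\cdot w$. This product depends continuously on $g$, and the $\delta_r$ are
automorphisms. The left-invariant field $\wh X_w$ with $\wh X_w(0)=w$ has
integral lines $s\mapsto v\cdot sw$. The local Carnot group of \cite{BV} is a
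neighborhood of $0\in\G_g$ carried to $\M$ by $\theta_g$. We work in $\G_g$
itself.

\subsection{Local geometry}

At the scale $r$ we use the fields $Z_w=X_{\delta_rw}$ and the coordinates
$\theta_{x,r}=\theta_x\circ\delta_r$. Let $Y_w$ be the pull-back of $Z_w$ by
$\theta_{x,r}$. Define the {\it rescaled product} $m_{x,r}$ by
\begin{equation}\label{Eq:Product}
  \theta_{x,r}\bigl(m_{x,r}(v,w)\bigr)=\theta_{y,r}(w),
  \quad\text{where } y=\theta_{x,r}(v).
\end{equation}
Assertions of convergence will include the assertion that, on any given compact
set, the objects are defined for $(x,r)$ close enough to $(g,0)$.

\begin{lemma}\label{Lem:Conv}
Let $(x,r)\to(g,0)$. Then:

{\rm(a)} $Y_w(v)\to\wh X_w(v)$ locally uniformly in $(v,w)$;

{\rm(b)} if $v\to v_0$, and uniformly bounded measurable functions
$u:[0,1]\to\R^N$ tend in $L^1$ to a constant $w_0$, then the solution of
$\dot\gamma=Z_{u(s)}(\gamma)$, $\gamma(0)=\theta_{x,r}(v)$, satisfies
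$\theta_{x,r}^{-1}(\gamma(1))\to v_0\cdot w_0$;

{\rm(c)} $m_{x,r}(v,w)\to v\cdot w$ in $C^1_{\rm loc}(\R^N\times\R^N)$.
\end{lemma}

\begin{proof}
Consider the curve $\gamma(s)=\exp(sZ_w)(y)$, $0\le s\le1$. Vary $y$
arbitrarily and $w$ with velocity $\eta$. In a chart, the variation $W$ of
$\gamma$ solves $\dot W=DZ_w\,W+Z_\eta$. Writing $W=Z_{\xi(s)}(\gamma(s))$, we
also have $\dot W=Z_{\dot\xi}+DZ_\xi\,Z_w$. Hence
$Z_{\dot\xi}=Z_\eta+[Z_\xi,Z_w]$, that is,
\begin{equation}\label{Eq:Variation}
  \dot\xi_k=\eta_k+\sum_{i,j}r^{\sigma_i+\sigma_j-\sigma_k}
  c_{ijk}(\gamma(s))\,\xi_iw_j .
\end{equation}
This equation is linear, so $\xi(1)=A_r(y,w)\xi(0)+B_r(y,w)\eta$ for some
matrices $A_r$ and $B_r$. No negative power of $r$ occurs in it. As
$(y,r)\to(g,0)$ with $w$ bounded, the curve $\gamma$ shrinks to $g$, and the
coefficients tend uniformly to those of
\begin{equation}\label{Eq:LimitVariation}
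  \dot\xi=\eta+[\xi,w]^g .
\end{equation}
Thus $A_r(y,w)$ and $B_r(y,w)$ tend, locally uniformly in $w$, to the matrices
$A(w)$ and $B(w)$ defined in the same way by \eqref{Eq:LimitVariation}.

(a) The same computation for the left-invariant frame of $\G_g$ gives exactly
\eqref{Eq:LimitVariation}. Since $\exp(\wh X_w)(0)=w$, it shows that
$\eta=\wh X_{B(w)\eta}(w)$. So $B(w)$ is invertible and
$\wh X_\xi(w)=B(w)^{-1}\xi$. Likewise $D\theta_{x,r}(w)\eta=Z_{B_r(x,w)\eta}$,
so $Y_\xi(w)=B_r(x,w)^{-1}\xi$. This proves (a).

(b) The curve $z=\theta_{x,r}^{-1}\circ\gamma$ solves $\dot z=Y_{u(s)}(z)$. As
long as $z$ stays in a fixed compact neighborhood of the curve
$s\mapsto v_0\cdot sw_0$, by (a) it solves $\dot z=\wh X_{w_0}(z)$ up to an
error which tends to $0$ in $L^1$. The field $\wh X_{w_0}$ is smooth. By
Gronwall's inequality, $z$ eventually stays in that neighborhood on all of
$[0,1]$, and $z(s)\to v_0\cdot sw_0$.

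(c) Part (b) with constant $u$ gives locally uniform convergence of
$m=m_{x,r}$. Differentiating \eqref{Eq:Product}, we get
$$
  B_r(x,m)\,dm=A_r(y,w)B_r(x,v)\,dv+B_r(y,w)\,dw .
$$
All the matrices converge locally uniformly, and the limit of $B_r(x,m)$ is
invertible. Hence the derivatives of $m$ converge locally uniformly too.
\end{proof}

\subsection{Broken lines and the Ball-Box theorem}

A {\it word} is a finite sequence $J=(j_1,\dots,j_l)$ with $1\le j_i\le n$. For
$t\in\R^l$ consider the endpoints of the corresponding broken lines in $\M$ and
in $\G_g$:
\begin{align*}
  \Gamma^J(x,t)&=\exp(t_lX_{j_l})\circ\dots\circ\exp(t_1X_{j_1})(x),\\
  \Psi^J(t)&=(t_1e_{j_1})\cdot\ldots\cdot(t_le_{j_l}).
\end{align*}
The rescaled endpoint $\Psi^J_{x,r}(t)=\theta_{x,r}^{-1}(\Gamma^J(x,rt))$ is
the product of the same factors $t_ie_{j_i}$, formed from left to right with
$m_{x,r}$. By Lemma~\ref{Lem:Conv}(c),
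\begin{equation}\label{Eq:PsiConv}
  \Psi^J_{x,r}\to\Psi^J\quad\text{in } C^1_{\rm loc}(\R^l)
  \quad\text{as } (x,r)\to(g,0).
\end{equation}

We say that a pair $(J,\tau)$, $\tau\in\R^l$, {\it represents} the point
$\Psi^J(\tau)$. The pair is {\it regular} if $D\Psi^J(\tau)$ has rank $N$. The
concatenation of two pairs represents the product of their points. It is regular
if one of the two pairs is regular, because translations are diffeomorphisms.

\begin{lemma}\label{Lem:Regular}
Every point of $\G_g$ is represented by a regular pair.
\end{lemma}

\begin{proof}
The points represented by some pair form a subgroup $S$. The span of the
vectors $\Ad_pe_j$, $p\in S$, $j\le n$, is invariant under $\Ad_{te_i}$, and
hence under $\ad e_i$, for all $i\le n$. It contains $V_1$, so it is $\R^N$.
Choose a basis $\Ad_{p_k}e_{i_k}$, $k=1,\dots,N$, of such vectors. The mapping
$$
  (s_1,\dots,s_N)\mapsto\prod_{k=1}^N p_k\cdot(s_ke_{i_k})\cdot p_k^{-1}
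$$
has value $0$ and rank $N$ at $s=0$. Writing each $p_k^{\pm1}$ as a product of
elements $te_j$, we obtain a regular pair representing $0$. Thus the subgroup
$S$ is open, and $S=\G_g$ by connectedness. Concatenation with this pair makes
any pair regular without changing its point.
\end{proof}

We write $|S|$ for the Lebesgue measure of a set in a Euclidean space.

\begin{lemma}\label{Lem:Submersion}
Let a regular pair $(J,\tau)$ represent $v$, and let $T$ be a closed ball
centered at $\tau$. There are an open neighborhood $V$ of $v$ and a constant $C$
such that, for all $(x,r)$ close to $(g,0)$, we have $V\subset\Psi^J_{x,r}(T)$
and
$$
  |S|\le C\,\bigl|\{t\in T:\Psi^J_{x,r}(t)\in S\}\bigr|
  \quad\text{for every Borel set } S\subset V .
$$
\end{lemma}

\begin{proof}
Choose a linear mapping $\pi:\R^l\to\R^{l-N}$ such that the differential
$\Lambda$ of $(\Psi^J,\pi)$ at $\tau$ is invertible. Put
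$\Theta=(\Psi^J_{x,r},\pi)$. By \eqref{Eq:PsiConv}, after shrinking $T$, the
operator norm of $\Lambda^{-1}D\Theta-I$ is at most $1/2$ on $T$ for all $(x,r)$
close to $(g,0)$. Also $\Theta(\tau)\to(v,\pi\tau)$. By the contraction
principle, $\Theta(T)$ eventually contains a fixed neighborhood $V\times W$ of
$(v,\pi\tau)$. The mappings $\Theta$ are uniformly Lipschitz on $T$, and the
image of $\{t\in T:\Psi^J_{x,r}(t)\in S\}$ covers $S\times W$. The inequality
follows.
\end{proof}

For $C^1$-smooth fields the next statement is due to \cite{BV,KV1}; for smooth
fields see \cite{NSW}.

\begin{corollary}[Ball-Box theorem]\label{Cor:BallBox}
For every $g\in U$ there is a constant $C$ such that
$$
  \Bx(x,r/C)\subset B_{cc}(x,r)\subset\Bx(x,Cr)
$$
for all $(x,r)$ close to $(g,0)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lem:Submersion} to a regular pair representing $0$. For some
$c>0$, every point of $\Bx(x,cr)$ has the form $\Gamma^J(x,rt)$ with $t\in T$,
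and so lies at distance $O(r)$ from $x$. Conversely, take a horizontal curve of
unit speed starting at $x$. By Lemma~\ref{Lem:Conv}(a), its speed in the
coordinates $\theta_{x,r}$ is $O(1/r)$ while it stays in the unit cube. So it
cannot leave $\Bx(x,r)$ before time $c'r$, with $c'>0$ fixed. Rescaling $r$
gives the two inclusions.
\end{proof}

Since $\M$ is connected, it follows that $d_{cc}$ is finite (the Rashevsky--Chow
theorem) and induces the topology of $\M$.

\section{Approximate differentiability}\label{Sec:Approx}

\subsection{Measure and density}

Let $\nu=\sigma_1+\dots+\sigma_N$, so that $\det\delta_r=r^\nu$. For subsets of
$\M$ let $|\cdot|$ denote the Riemannian volume. By Corollary~\ref{Cor:BallBox},
$|B_{cc}(x,r)|$ is comparable to $r^\nu$ for small $r$, locally uniformly in
$x$. The standard covering argument then shows that the Hausdorff measure
$\mathcal H^\nu$ of $d_{cc}$ is locally comparable to the volume, and that the
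Lebesgue density theorem holds (see \cite{H}). So measurable sets and null sets
are the usual ones. A set has density zero at $g$ exactly when its image under
$\theta_g^{-1}$ has Lebesgue density zero at $0$ with respect to the boxes
$\{\|v\|<r\}$.

The field $X_j$ is locally straightened by a $C^1$-diffeomorphism. By Fubini's
theorem, a Borel set is null if it meets every integral line of $X_j$ in a set
of length zero. In particular, almost every point $g$ of a compact set
$K\subset U$ is a {\it density point of $K$ along $X_j$}, which means that $0$
is a density point of $\{s:\exp(sX_j)(g)\in K\}$.

\subsection{Approximate differentials and derivatives}\label{Sec:Def}

Objects related to $\wt\M$ carry a tilde. The notions below are local, so let
$f:E\to\wt U$ be measurable, with $E\subset U$. The {\it rescalings} of $f$ at
$g\in E$ are the partially defined mappings
$$
  f_{g,r}=\wt\theta_{f(g),r}^{\,-1}\circ f\circ\theta_{g,r}
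$$
from $\G_g$ to $\wt\G_{f(g)}$. Let $\wh d$ be the Carnot--Carath\'eodory
distance of the group $\wt\G_{f(g)}$. It is homogeneous under dilations and
induces the Euclidean topology. A {\it horizontal homomorphism} is a Lie group
homomorphism $L:\G_g\to\wt\G_{f(g)}$ with $L(V_1)\subset\wt V_1$. In our
coordinates it is linear and commutes with dilations.

In these coordinates the definitions of \cite{BV} read as follows. A horizontal
homomorphism $L$ is the {\it approximate differential} $\ap D_gf$ if, for every
$\varepsilon>0$,
$$
  \wh d\bigl(f_{g,1}(v),L(v)\bigr)\le\varepsilon\|v\|
$$
outside a set of density zero at $v=0$. A vector $a\in\wt V_1$ is the
{\it approximate derivative} $\ap X_jf(g)$, $j\le n$, if, for every
$\varepsilon>0$,
$$
  \wh d\bigl(f_{g,1}(te_j),ta\bigr)\le\varepsilon|t|
$$
outside a set of density zero at $t=0$. Points at which the left-hand side is
undefined count as exceptional. By the density theorems above, this convention
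makes no difference at almost every $g\in E$.

For partially defined measurable mappings $\varphi,\psi$ between Euclidean
spaces put
$$
  \rho(\varphi,\psi)=\int\min\{1,|\varphi(t)-\psi(t)|\}\,e^{-|t|^2}\,dt,
$$
where the minimum is taken to be $1$ if either value is undefined. We say that
$\varphi_r\to\psi$ {\it in measure} if $\rho(\varphi_r,\psi)\to0$. This is
convergence in measure on every bounded set. As $r\to0$, we have
\begin{align}
  L=\ap D_gf&\iff f_{g,r}\to L\ \text{ in measure},\label{Eq:Diff}\\
  a=\ap X_jf(g)&\iff f_{g,r}(te_j)\to ta\ \text{ in measure with respect to }t.
  \label{Eq:Deriv}
\end{align}
Indeed, $\delta_r^{-1}$ carries the exceptional set for $L$ onto the set where
$\wh d(f_{g,r}(v),L(v))\le\varepsilon\|v\|$ fails. Density zero means that the
measure of the latter set inside any bounded set tends to zero. The factor
$\|v\|$ is immaterial, since it is bounded there, and bounded away from zero off
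a set of arbitrarily small measure. The same argument gives \eqref{Eq:Deriv}.
Density zero can be tested on dyadic radii, so in \eqref{Eq:Diff} and
\eqref{Eq:Deriv} it suffices to take $r=2^{-k}$.

\begin{lemma}\label{Lem:Borel}
If $E$ is compact and $f$ is continuous, then $A_j=\dom\ap X_jf$ is a Borel set
and $\ap X_jf$ is a Borel mapping.
\end{lemma}

\begin{proof}
Let $h(x,a)$ be the upper limit, over $r=2^{-k}$, of the $\rho$-distance between
$t\mapsto f_{x,r}(te_j)$ and $t\mapsto ta$. This function is Borel in $x$ by
Fubini's theorem, and Lipschitz in $a$. It vanishes exactly when
$a=\ap X_jf(x)$, which happens for at most one $a$. For a compact set
$C\subset\wt V_1$ we get
$$
  \{x\in A_j:\ap X_jf(x)\in C\}=\Bigl\{x\in E:\inf_{a\in C}h(x,a)=0\Bigr\},
$$
and the infimum may be taken over a countable dense subset of $C$.
\end{proof}

\subsection{Lipschitz curves}

The following fact is known \cite{P,MaMo,V2}. It also follows quickly from
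Lemma~\ref{Lem:Conv}.

\begin{lemma}\label{Lem:Curve}
Let $K\subset\R$ be compact and let $\gamma:K\to U$ be Lipschitz with respect to
$d_{cc}$. For almost every $s\in K$ there is $a\in V_1$ such that
$\theta_{\gamma(s),r}^{-1}(\gamma(s+rt))\to ta$ in measure with respect to $t$
as $r\to0$.
\end{lemma}

\begin{proof}
Fill the gaps of $K$ with almost shortest horizontal curves of constant speed.
This extends $\gamma$ to a $d_{cc}$-Lipschitz curve on an interval. The
assertion is local, so we may assume that the extension lies in $U$. It is
Lipschitz for the Riemannian distance too. By Corollary~\ref{Cor:BallBox}, the
coordinates of $\theta_{\gamma(s)}^{-1}(\gamma(s+t))$ with $\sigma_i\ge2$ are
$O(t^2)$. Hence $\dot\gamma=X_{u(s)}(\gamma)$ almost everywhere, where $u$ is a
bounded measurable function with values in $V_1$.

Let $s$ be a Lebesgue point of $u$ and a density point of $K$. For fixed $t$,
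the curve $\lambda\mapsto\gamma(s+rt\lambda)$, $0\le\lambda\le1$, has velocity
$Z_{tu(s+rt\lambda)}$, and $tu(s+rt\lambda)\to tu(s)$ in $L^1(d\lambda)$. By
Lemma~\ref{Lem:Conv}(b),
$\theta_{\gamma(s),r}^{-1}(\gamma(s+rt))\to tu(s)$. Finally, the measure of
$\{t:s+rt\notin K\}$ inside any bounded interval tends to zero.
\end{proof}

\section{Theorem on approximate differentiability}\label{Sec:Main}

We now prove Theorem~\ref{Th:Intro}, starting with a reduction. By Luzin's
theorem, almost all of $E$ is a countable union of disjoint compact sets $K$
such that $f|_K$ is continuous and each of $K$ and $f(K)$ lies in the domain of
one frame. Almost every point of $K$ is a density point of $K$, both in $\M$ and
along every $X_j$. At such a point $f$ and $f|_K$ have the same approximate
differential and derivatives, whenever either has them. So each of the
conditions $1)$--$3)$ holds for $f$ if and only if it holds for all the $f|_K$.
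Throughout the proofs of this section we therefore assume that
\begin{center}
{\it $E\subset U$ is compact and $f:E\to\wt U$ is continuous.}
\end{center}

\begin{proof}[Proof of the implication $1)\Rightarrow3)$]
Choose $c>0$ such that $|B_{cc}(x,r)|\ge cr^\nu$ for $x\in E$ and $r<1$. Put
\begin{align*}
  S_k(x,r)&=\{y\in B_{cc}(x,2r):y\notin E\ \text{ or }\
    \wt d_{cc}(f(x),f(y))>kr\},\\
  E_k&=\{x\in E:|S_k(x,r)|<cr^\nu/2\ \text{ for all } 0<r<1/k\}.
\end{align*}
If $\ap D_xf$ exists, then \eqref{Eq:Diff} and the Ball-Box theorem in both
spaces give $|S_k(x,r)|=o(r^\nu)$ for large $k$. So the increasing sets $E_k$
cover almost all of $E$.

Let $x,x'\in E_k$ and $0<r=d_{cc}(x,x')<1/k$. The ball $B_{cc}(x,r)$ lies in
$B_{cc}(x',2r)$ and contains a point $y$ outside $S_k(x,r)\cup S_k(x',r)$.
Comparing with $f(y)$, we get $\wt d_{cc}(f(x),f(x'))\le2kr$. Since $f(E)$ is
bounded, $f$ is Lipschitz on $E_k$, and by continuity on its closure. Take
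$Q_k=\overline E_k\setminus\overline E_{k-1}$, with $E_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of the implication $3)\Rightarrow2)$]
By continuity, $f$ is Lipschitz on the compact set $K=\overline Q_i\subset E$.
Apply Lemma~\ref{Lem:Curve}, in $\wt\M$, to the restrictions of $f|_K$ to
compact arcs of integral lines of $X_j$, $j\le n$. By \eqref{Eq:Deriv}, the set
$K\setminus A_j$ meets every integral line in a set of length zero. It is Borel
by Lemma~\ref{Lem:Borel}, and hence null.
\end{proof}

The implication $2)\Rightarrow1)$ is contained in the next theorem, which is the
key statement of \cite{BV}.

\begin{theorem}\label{Th:Key}
Let $E\subset U$ and $f:E\to\wt U$ be measurable. Then the sets
$A_j=\dom\ap X_jf$ and the mappings $a_j=\ap X_jf$, $j\le n$, are measurable.
At almost every point $g$ of $A=A_1\cap\dots\cap A_n$ the approximate
differential exists, and
\begin{equation}\label{Eq:Formula}
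  \ap D_gf\bigl((t_1e_{j_1})\cdot\ldots\cdot(t_le_{j_l})\bigr)
  =(t_1a_{j_1}(g))\cdot\ldots\cdot(t_la_{j_l}(g))
\end{equation}
for every word $(j_1,\dots,j_l)$ and every $t\in\R^l$.
\end{theorem}

The reduction above applies to this theorem as well, and measurability then
follows from Lemma~\ref{Lem:Borel}. The rest is proved in the next three
subsections, where $r$ tends to $0$ through the values $2^{-k}$.

\subsection{Derivatives along broken lines}

For $x\in A$ and a word $J=(j_1,\dots,j_l)$ put
\begin{align*}
  F^J_r(x,t)&=\wt\theta_{f(x),r}^{\,-1}\bigl(f(\Gamma^J(x,rt))\bigr),\\
  P^J(x,t)&=(t_1a_{j_1}(x))\cdot\ldots\cdot(t_la_{j_l}(x))\in\wt\G_{f(x)} .
\end{align*}

\begin{lemma}\label{Lem:Broken}
For almost every $g\in A$ and every word $J$, we have
$F^J_r(g,\cdot)\to P^J(g,\cdot)$ in measure.
\end{lemma}

\begin{proof}
There are countably many words, so we may treat them one at a time. For a word
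of one letter the assertion is \eqref{Eq:Deriv}. Assume it for $J$, and let
$J'=(j,J)$.

The functions $x\mapsto\rho(F^J_r(x,\cdot),P^J(x,\cdot))$ are Borel and tend to
zero almost everywhere on $A$. By Egorov's and Luzin's theorems, almost all of
$A$ is covered by countably many compact sets $K\subset A$ on which this
convergence is uniform and $a_1,\dots,a_n$ are continuous. It suffices to
consider a point $g\in K$ that is a density point of $K$ along $X_j$.

Let $(s,t)$ range over a bounded subset of $\R\times\R^l$, and put
$$
  y=\exp(rsX_j)(g),\qquad \alpha=F^{(j)}_r(g,s),\qquad \beta=F^J_r(y,t).
$$
By \eqref{Eq:Deriv}, $\alpha\to sa_j(g)$ in measure. Next, $y\to g$ uniformly,
and $y\in K$ outside a set of values of $s$ whose measure tends to zero. The
convergence $F^J_r\to P^J$ is uniform on $K$, and $P^J$ is continuous on
$K\times\R^l$. By Fubini's theorem, $\beta\to P^J(g,t)$ in measure with respect
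to $(s,t)$.

We have $\Gamma^{J'}(g,(rs,rt))=\Gamma^J(y,rt)$. So, whenever $\alpha$ and
$\beta$ lie in a fixed bounded set and $r$ is small, \eqref{Eq:Product} gives
$$
  F^{J'}_r(g,(s,t))=\wt m_{f(g),r}(\alpha,\beta).
$$
By Lemma~\ref{Lem:Conv}(c) for $\wt\M$, this tends in measure to
$(sa_j(g))\cdot P^J(g,t)=P^{J'}(g,(s,t))$.
\end{proof}

\subsection{Construction of the homomorphism}

Fix a point $g$ at which the conclusion of Lemma~\ref{Lem:Broken} holds. Write
$f_r=f_{g,r}$ and $P^J=P^J(g,\cdot)$.

\begin{lemma}\label{Lem:Local}
Let a regular pair $(J,\tau)$ represent $v$, and let $O$ be an open
neighborhood of $P^J(\tau)$. Then $v$ has a neighborhood $V$ such that
$|V\setminus f_r^{-1}(O)|\to0$.
\end{lemma}

\begin{proof}
Choose a closed ball $T$ centered at $\tau$ such that the compact set $P^J(T)$
lies in $O$. Take $V$ and $C$ from Lemma~\ref{Lem:Submersion}. For small $r$ we
have $f_r\circ\Psi^J_{g,r}=F^J_r(g,\cdot)$ on $T$. Therefore
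$$
  |V\setminus f_r^{-1}(O)|\le
  C\,\bigl|\{t\in T:F^J_r(g,t)\text{ is undefined or lies outside }O\}\bigr|,
$$
and the right-hand side tends to zero by Lemma~\ref{Lem:Broken}.
\end{proof}

\begin{lemma}\label{Lem:Hom}
There is a horizontal homomorphism $L:\G_g\to\wt\G_{f(g)}$ such that
$L\circ\Psi^J=P^J$ for every word $J$.
\end{lemma}

\begin{proof}
Given $v$, choose a regular pair $(J,\tau)$ representing it and put
$L(v)=P^J(\tau)$. The choice does not matter. Indeed, if two regular pairs gave
different values, we could apply Lemma~\ref{Lem:Local} to disjoint neighborhoods
$O$ and $O'$ of these values. For small $r$, the mapping $f_r$ would then send
some point of $V\cap V'$ into both $O$ and $O'$.

Concatenation of pairs multiplies both the points $\Psi^J(\tau)$ and the values
$P^J(\tau)$. Hence $L$ is a homomorphism, and in particular $L(0)=0$.
Concatenating an arbitrary pair $(J,t)$ with a regular pair representing $0$, we
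get $L(\Psi^J(t))=P^J(t)$. Near a regular pair $\Psi^J$ is a submersion, so this
identity shows that $L$ is smooth. It also gives $L(te_j)=ta_j(g)\in\wt V_1$ for
$j\le n$, so $L$ is horizontal.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{Th:Key}]
Let $\varepsilon>0$ and $v\in\G_g$. Apply Lemma~\ref{Lem:Local} to a regular
pair representing $v$ and to the Euclidean ball $O$ of radius $\varepsilon$
about $L(v)$. Shrink $V$ so that $L(V)\subset O$. Then $|f_r-L|<2\varepsilon$ on
$V$ outside a set whose measure tends to zero. Every bounded set is covered by
finitely many such $V$, so $f_r\to L$ in measure. By \eqref{Eq:Diff},
$L=\ap D_gf$, and \eqref{Eq:Formula} is the identity $L\circ\Psi^J=P^J$. This
proves Theorem~\ref{Th:Key}, and with it Theorem~\ref{Th:Intro}.
\end{proof}

\begin{remark}
In \cite{BV} formula \eqref{Eq:Formula} is stated for the point $\Gamma^J(g,t)$,
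while the differential constructed there is defined through broken lines of the
tangent cone, as it is here. If $\Psi^J(t)$ is replaced by
$\theta_g^{-1}(\Gamma^J(g,t))$, then by \eqref{Eq:PsiConv} and homogeneity the
formula holds up to an error $o(\max_i|t_i|)$ in the distance $\wh d$.
\end{remark}

\section{Application: the theorems of Rademacher and Stepanoff}

A mapping $f$ is {\it differentiable} at $g$ if
$\wh d(f_{g,1}(v),L(v))=o(\|v\|)$ as $v\to0$, $\theta_g(v)\in E$, for some
horizontal homomorphism $L$. As in \cite{BV}, the following theorem of \cite{V2}
can be recovered from the main result. It applies in particular to Lipschitz
mappings.

\begin{theorem}
Let $E\subset U$ be measurable, and let $f:E\to\wt U$ satisfy
$$
  \varlimsup_{y\to x,\ y\in E}\frac{\wt d_{cc}(f(x),f(y))}{d_{cc}(x,y)}<\infty
$$
for almost all $x\in E$. Then $f$ is differentiable almost everywhere in $E$.
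\end{theorem}

\begin{proof}
Let $E_k$ be the set of $x\in E$ such that
$\wt d_{cc}(f(x),f(y))\le k\,d_{cc}(x,y)$ for all $y\in E\cap B_{cc}(x,1/k)$.
These sets are closed in $E$ and cover almost all of $E$. The restriction
$f|_{E_k}$ is locally Lipschitz. By Theorem~\ref{Th:Intro} it has an approximate
differential $L$ at almost every $g\in E_k$. Fix such a point $g$.

Let $r\to0$ along any sequence, and let $v_r\to v$ with
$y_r=\theta_{g,r}(v_r)\in E$. By homogeneity it suffices to show that
$f_{g,r}(v_r)\to L(v)$. For each $\varepsilon>0$, the ball
$B_{cc}(y_r,\varepsilon r)$ has measure comparable to $r^\nu$. So by
\eqref{Eq:Diff} there are points $y_r'=\theta_{g,r}(v_r')\in E_k$, with $v_r'$
bounded, such that
$$
  d_{cc}(y_r,y_r')=o(r)\quad\text{and}\quad f_{g,r}(v_r')-L(v_r')\to0 .
$$
Then also $\wt d_{cc}(f(y_r),f(y_r'))=o(r)$. By the Ball-Box theorem and
\eqref{Eq:Product},
$$
  v_r=m_{g,r}(v_r',w_r),\qquad
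  f_{g,r}(v_r)=\wt m_{f(g),r}\bigl(f_{g,r}(v_r'),\wt w_r\bigr)
$$
with $w_r\to0$ and $\wt w_r\to0$. Lemma~\ref{Lem:Conv}(c) now gives $v_r'\to v$
and $f_{g,r}(v_r)\to L(v)$.
\end{proof}

\end{document}
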